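\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Exact Eight-Derivative Corrections to the Thermodynamics of Black Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we compute the eight-derivative correction to the entropy of black D$p$-branes with $0\le p\le 6$.
The result holds at any distance from extremality. It is exact in the string coupling and in the moduli of the
torus wrapped by the brane (for $p=2$ on a finite torus, up to a term independent of the moduli). It is one radial
integral of an explicit fourth order differential operator acting on the known $R^4$ coefficient. So it has no
free parameter, and it contains every instanton correction of this order, along with the tree level and one loop
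terms. We use it to analyze the stability of these branes. We obtain the shift of the maximal temperature for
$p\le4$. We also show that the near-extremal D5-brane with vanishing axion, which is classically marginal, acquires
a negative specific heat at this order for every value of the coupling.
\end{abstract}

\noindent\textbf{Keywords:} Black branes; Higher-derivative corrections; Instantons; U-duality

\section{Introduction}
The entropy of a large black object is fixed by the area of its horizon \cite{bek,haw}. String theory corrects this
relation through higher-derivative terms in its effective action. For black D$p$-branes the corrections have a
second meaning, since holography turns them into the strong coupling expansion of maximally supersymmetric gauge
theories \cite{imsy}. Pourhassan and Faizal \cite{pf} studied their effect on stability by taking the entropy to be
$S_0+\alpha\ln S_0+\lambda/S_0+\eta e^{-S_0}$, where $S_0$ is the classical entropy. They found that suitable signs
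of $\alpha$, $\lambda$ and $\eta$ can stabilize small branes. These constants were left free, because the corrected
action was not available, especially its non-perturbative part.

The first corrections to type II supergravity have eight derivatives. Their effect was computed for the
near-extremal D3-brane in \cite{gkt}, where the coupling is constant and instantons enter only through an overall
factor (see also \cite{hss,pms}). The one loop correction for the D0-brane was obtained in \cite{hya}, and tree level
corrections for fundamental string charges were obtained by duality in \cite{ggs,cmw}. There has been rapid progress
recently. Herderschee, Ivo, Lin and Wang derived the tree level correction for the near-extremal D0-brane from the
winding modes of eleven dimensional supergravity \cite{hilw1}, following \cite{ggv}. They then found the full bosonic
tree level action \cite{hilw2}. Bobev and Gautason found the full bosonic eight-derivative action in eleven
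dimensions, and with it the genus one corrections for D0-, D2- and D4-branes \cite{bg}. These actions contain
thousands of terms, and each describes one order of string perturbation theory.

The coefficient of one eight-derivative term, the $R^4$ term, is known exactly on every torus considered here
\cite{gg,ggv,kp,op,min}. This alone does not give the entropy. A charged brane also sources gauge fields and
scalars, and the terms containing them are as large as $R^4$. Supersymmetry determines these terms in principle
\cite{bv,wy}. To our knowledge they have not been evaluated beyond perturbation theory on a brane with running
scalars.

In this paper we carry out that evaluation. We show that the R-symmetry preserved by the brane allows the action to
depend on the $R^4$ coefficient only through its values along the radial trajectory of the scalars. The winding
computation of \cite{hilw1}, applied to a family of circles, then determines this dependence completely. We state
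the corrected entropy in section 2, and analyze its consequences in sections 3 and 4. The derivation is given in
section 5.

\section{Black Brane}
We wrap the brane on a torus $T^p$, which leaves a black hole in $d=10-p$ dimensions. We set $n=7-p$ and
$x=(r_H/r)^n$. The string frame solution is \cite{hs}
\begin{equation}\label{metric}
ds^2=H^{-1/2}\left(-f\,dt^2+dx_\parallel^2\right)+H^{1/2}\left(\frac{dr^2}{f}+r^2d\Omega_{n+1}^2\right),
\qquad e^{\phi}=g_sH^{(3-p)/4},
\end{equation}
where $f=1-x$ and $H=1+x\sinh^2\beta$. With $\omega=\Omega_{n+1}/16\pi G_d$, its mass, charge, entropy and
temperature are
\begin{equation}\label{classical}
\begin{aligned}
M&=\omega r_H^n\,(n+1+n\sinh^2\beta), & Q&=n\omega r_H^n\sinh\beta\cosh\beta,\\
S_0&=4\pi\omega r_H^{n+1}\cosh\beta, & T&=\frac{n}{4\pi r_H\cosh\beta}.
\end{aligned}
\end{equation}
We always regard $r_H$ and $\beta$ as the functions of $M$ and $Q$ defined by the first line.

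If we T-dualize along $T^p$ and lift to eleven dimensions, we obtain a flat torus times the black string
\begin{equation}\label{string}
ds^2_{d+1}=-f\,dt'^2+\frac{dr^2}{f}+r^2d\Omega^2_{n+1}+dz'^2 .
\end{equation}
The M-theory circle is generated by $k=\cosh\beta\,\partial_{z'}+\sinh\beta\,\partial_{t'}$, and $|k|^2=H$. The
Einstein metric in $d$ dimensions is $H^{1/(n+1)}$ times the metric on the orbits of $k$. The scalars move along a
geodesic $\varphi(H)$ of their moduli space. Solutions with other asymptotic moduli are obtained from this one by
continuous U-duality. They have the same Einstein metric and a different geodesic.

On a Ricci-flat background with constant scalars, the effective action reduces to
\begin{equation}\label{R4}
\frac{1}{16\pi G_d}\int d^dx\sqrt{-g}\,\left(R+\gamma_-W_-+\gamma_+W_+\right),\qquad
W_\pm=\frac{t_8t_8R^4\pm4L_4}{768},
\end{equation}
where $L_4=2^{-4}\delta^{a_1\dots a_8}_{b_1\dots b_8}R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_7a_8}{}^{b_7b_8}$. For $d\ge8$ the
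functions $\gamma_\pm(\varphi)$ belong to two different supersymmetric invariants. For $d\le7$ we have $L_4=0$, and
there is one invariant. We then set $\gamma_+=0$ and $\gamma_-=\gamma$, where \cite{kp,op,min}
\begin{equation}\label{eis}
\gamma=\frac1{16}\sum(2\pi\mathcal T)^{-3}.
\end{equation}
The sum runs over the nonzero charges of half-BPS strings, $\mathcal T$ is the tension, and the sum is defined by
analytic continuation in the exponent. We evaluate these coefficients along the geodesic, and express them in the
frame (\ref{string}),
\begin{equation}\label{F}
\F_\pm(H)=H^{-3/(n+1)}\,\gamma_\pm\big(\varphi(H)\big).
\end{equation}
Equivalently, $\F_\pm$ is $H^{-3/2}$ times the string frame coefficient.

Our main result is the following. To first order in the eight-derivative action, the entropy at fixed $M$ and $Q$ is
$S_0+\delta S$, where
\begin{equation}\label{main}
\boxed{\ \frac{\delta S}{S_0}=\frac{1}{32n^2r_H^6}\sum_\pm\int_0^1dx\;x^{\nu-1}\,
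P_n^\pm(x\partial_x)\,\F_\pm\!\left(1+x\sinh^2\beta\right),\qquad \nu=3+\frac6n\ }
\end{equation}
Here $P_n^\pm$ is the quartic polynomial
\begin{equation}\label{P}
P_n^\pm(\theta)=\sum_{j=0}^4A_j^\pm\left(\frac{n^2}{2}\right)^{j}\theta(\theta-1)\cdots(\theta-j+1).
\end{equation}
With $N_6=(n+1)n(n-1)(n-2)(n-3)(n-4)$, its coefficients are
\begin{equation}\label{A}
\begin{aligned}
A_4^\pm&=1,\qquad A_3^\pm=8n(n+1),\qquad A_2^\pm=2n(n+1)^2(9n+2),\\
A_1^\pm&=4n^2(n+1)(3n^3+8n^2+11n+2)\pm\tfrac43N_6,\\
A_0^\pm&=\tfrac12n(n+1)(3n^6+13n^5+45n^4+79n^3-44n+48)\pm\tfrac12(n+2)(3n+5)N_6 .
\end{aligned}
\end{equation}
For $n\le4$ the two polynomials coincide, and we drop the label.

Equation (\ref{main}) is the contribution of the local eight-derivative action. It does not include terms with more
derivatives, or the non-local loops of massless fields, which produce the logarithmic correction \cite{sen}. For $d=8$
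the massless loop has a divergence of the form $R^4$, so the two contributions mix. In that case (\ref{main}) holds up
to a term which, at fixed $G_8$, does not depend on the asymptotic moduli. This term drops out of the entropy per unit
volume of an infinite brane.

For an infinite brane we keep the part of $\gamma_\pm$ which descends from ten dimensions \cite{gg,ggv}. For even $p$
this gives
\begin{equation}\label{IIA}
\F_-=\frac{\zeta(3)}8\,\alpha'^3H^{-3/2},\qquad \F_+=\frac{\pi^2}{24}\,g_s^2\alpha'^3H^{-p/2}.
\end{equation}
For odd $p$, with a constant axion $\chi$, it gives $\F_+=0$ and
\begin{equation}\label{IIB}
\F_-=\frac{\alpha'^3}{16}\,H^{-3/2}\sum_{(m,l)\neq(0,0)}\frac1{|m+l\tau|^3},\qquad
\tau=\chi+\frac{i}{g_s}H^{(p-3)/4}.
\end{equation}
A finite torus is treated in the same way. For example, for a D3-brane on a rectangular torus with radii $R_i$, the
strings in (\ref{eis}) are the fundamental string, the D-string and the D3-branes wrapped on two-cycles. So we have
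\begin{equation}
\F_-=\frac{\alpha'^3}{16}\sum_{(m,l,k_i)\in\mathbb Z^5\setminus0}
\left[H|m+l\tau|^2+\sum_{i=1}^3\left(\frac{k_iR_1R_2R_3}{g_s\alpha'R_i}\right)^2\right]^{-3/2},
\end{equation}
which also contains the instantons from Euclidean strings wrapped on the torus.

\section{Thermodynamics}
The specific heat which controls the stability of an isolated brane is the one at fixed charge. It is given by
$C_Q^{-1}=-T^2\partial_M^2S$, where $T^{-1}=\partial_MS$. With $y=\tanh^2\beta$, the classical relations
(\ref{classical}) give
\begin{equation}\label{C0}
\frac1{C_Q}=\frac{(n-1)y-1}{(n+1+y)\,S_0}.
\end{equation}
A small correction can change the sign of this expression only near its zero. There is no zero for $p=6$. For $p=5$
the zero is at $\beta=\infty$, and we study it in section 4. For $p\le4$ it is at $\sinh^2\beta=1/(n-2)$. There the
stable near-extremal branch ends, and the temperature takes its largest value $T_{\max}$ for the given charge.

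We can now find the shift of this end point. Let $\mathcal I$ be the sum of the integrals in (\ref{main}), and let
$\mathcal J=\sum_\pm P_n^\pm\F_\pm|_{x=1}$. At fixed $M$ and $Q$ we have $\delta T/T=-\partial\,\delta S/\partial S_0$,
and at the maximum of $T$ this is also the shift of the maximal value. Put $h=\sinh^2\beta$. At the maximum, a
variation with fixed $Q$ obeys $d\ln S_0=n\,d\ln r_H$ and $d\ln h=-2(n-1)\,d\ln r_H$. Since $\F_\pm$ depends only on
the product $hx$, an integration by parts gives $h\partial_h\mathcal I=\mathcal J-\nu\mathcal I$. Thus, we obtain
\begin{equation}\label{Tmax}
\frac{\delta T_{\max}}{T_{\max}}=-\frac{\left[n-6+2(n-1)\nu\right]\mathcal I-2(n-1)\mathcal J}{32n^3r_H^6}.
\end{equation}

We next consider the three infinite type IIB branes, for which there are D-instanton corrections. To do the
integrals we use $x^{\nu-1}(x\partial_x+\nu)g=\partial_x(x^\nu g)$. For the D3-brane, $\nu=9/2$ and
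\begin{equation}\label{P4}
P_4(\theta)=5760+1024\,(2\theta+3)(2\theta+9)(\theta+3)(\theta+5).
\end{equation}
Here $\F_-=\gamma(\tau)H^{-3/2}$, with the constant $\gamma(\tau)=\frac{\alpha'^3}{16}\sum|m+l\tau|^{-3}>0$. So we find
\begin{equation}\label{D3}
\frac{\delta S}{S_0}=\frac{\gamma(\tau)}{r_H^6}\left[\frac{45}4\int_0^1\frac{x^{7/2}\,dx}{(1+hx)^{3/2}}
+\frac{15}{\cosh^5\beta}+\frac{60}{\cosh^7\beta}+\frac{105}{\cosh^9\beta}\right].
\end{equation}
At $h=1/2$ we have $\mathcal I\approx1.966\times10^4\,\gamma$ and $\mathcal J\approx6.414\times10^4\,\gamma$. This gives
$\delta T_{\max}/T_{\max}\approx-52\,\gamma(\tau)/r_H^6$. So the correction reduces the range of temperatures in which a
stable D3-brane exists, for every $\tau$.

For the D5-brane, $\nu=6$ and the polynomial factorizes,
\begin{equation}\label{P2}
P_2(\theta)=16\,(\theta+3)(\theta+4)(\theta+5)(\theta+6).
\end{equation}
The integrand of (\ref{main}) is then a total derivative, and the whole correction comes from the horizon. In terms of
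$t=1/x$ it is
\begin{equation}\label{D5}
\frac{\delta S}{S_0}=-\frac{\alpha'^3}{128\,r_H^6}\;\partial_t^3\sum_{(m,l)\ne(0,0)}
(t+h)^{-3/2}\left[(m+l\chi)^2\,t+\frac{l^2(t+h)}{g_s^2}\right]^{-3/2}\Bigg|_{t=1}.
\end{equation}
Each term is a product of two functions whose derivatives alternate in sign, so its third derivative is negative.
Thus $\delta S>0$ for all $\beta$, $g_s$ and $\chi$. At fixed $\beta$ this correction scales as $1/S_0$, so
(\ref{D5}) computes the coefficient $\lambda$ of \cite{pf} for $p=5$.

The instanton terms can be separated using the expansion \cite{gg}
\begin{equation}
\sum_{(m,l)\ne(0,0)}|m+l\tau|^{-3}=2\zeta(3)+\frac{2\pi^2}{3\tau_2^2}
+\frac{16\pi}{\tau_2}\sum_{j\ge1}j\,\sigma_{-2}(j)\,K_1(2\pi j\tau_2)\cos2\pi j\chi ,
\end{equation}
where $\tau_2=\mathrm{Im}\,\tau$ and $\sigma_{-2}(j)=\sum_{m|j}m^{-2}$. Let $g_H=e^{\phi(r_H)}$ be the coupling at the
horizon, and let $\rho=r_H\sqrt{\cosh\beta}$ be the radius of the horizon in the string frame. For the D1-brane,
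$\tau_2$ is smallest at the horizon, so the $j=1$ term of the integral localizes there at weak coupling. For the
D5-brane, the integral is already a horizon term. In both cases the leading behavior comes from the highest derivative,
with $x\partial_x\to\pm\pi y/g_H$. For $g_H\ll y$ we obtain
\begin{equation}\label{inst}
\frac{\delta S_{\rm inst}}{S_0}\simeq\frac{\pi^4c_p}{16}\,\frac{\alpha'^3}{\rho^6}\,
\frac{\tanh^6\beta}{g_H^{3/2}}\,e^{-2\pi/g_H}\cos2\pi\chi,\qquad c_1=729,\quad c_5=-1 .
\end{equation}
These are the leading terms which depend on the axion when $\alpha'/\rho^2\to0$. Their exponent is the instanton
action at the horizon. Unlike the term $e^{-S_0}$ used in \cite{pf}, they do not become exponentially smaller as the
horizon grows at fixed $g_H$.

\section{Near-Extremal Solution}
The near-extremal limit is $\beta\to\infty$, so that $H\to hx$. A term $\F\propto H^{-s}$ with $s<\nu$ then contributes
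$\F|_{x=1}\,P_n(-s)/(\nu-s)$ to the integral. So the perturbative part of the correction for an infinite brane is
\begin{equation}\label{ne}
\frac{\delta S}{S_0}=\frac{\alpha'^3}{8\rho^6}\left[\zeta(3)\,\frac{P_n^-(-3/2)}{48\,n(n+4)}
+\frac{\pi^2g_H^2}{3}\,\frac{P_n^{\pm}(-p/2)}{16\,n(n^2-n+12)}\right],
\end{equation}
where the sign in the second term is $+$ for even $p$ and $-$ for odd $p$. The values are given in table~\ref{tab}. For
$p\ne5$, the Helmholtz free energy above extremality changes by $\delta F/F=\frac{2n}{n-2}\,\delta S/S_0$. The tree level
term is negative for $p\le2$, although it is positive at $\beta=0$, where it is proportional to $A_0^-$. So its sign
depends on the charge.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccccccc}
$p$&0&1&2&3&4&5&6\\ \hline
$P_n^-(-3/2)$&$-\frac{544540815}{256}$&$-477855$&$-\frac{15054255}{256}$&$5760$&$\frac{1104849}{256}$&$945$&$\frac{15345}{256}$\\
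$P_n^\pm(-p/2)$&$22135680$&$2145465$&$\frac{478515}{2}$&$5760$&$\frac{207}{2}$&$105$&$\frac{45}{2}$
\end{tabular}
\caption{The tree level and one loop coefficients in (\ref{ne}).}\label{tab}
\end{table}

Several of these values can be checked independently.
\begin{itemize}
\item For $p=0$, the number $\frac32P_7^-(-3/2)=-1633622445/512$ is the supertrace found in \cite{hilw1}. The one loop
entry gives the term $-5.77\,T^{2/5}$ in the energy found in \cite{hya}, in units of the 't~Hooft coupling. These two
comparisons test our evaluation of (\ref{A}).
\item For $p=3$, we find $\delta F/F=15\gamma(\tau)/\rho^6$, which is the result of \cite{gkt}.
\item For $p=5$ and $\chi=0$, the terms with $m=0$ in (\ref{IIB}) are the tree level correction for the S-dual
NS5-brane, and they scale as $H^{-3}$. We have $P_2(-3)=0$. This is required, since the near-horizon NS5-brane is an
exact coset model with an exactly linear entropy at tree level \cite{ms,ks}.
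\item For $p=6$, the near-horizon geometry lifts to a quotient of the five dimensional Schwarzschild solution, times
flat space. The one loop term must therefore follow from $W_+$ on that solution. The curvature unit $u$ of section 5
differs by a factor of four between the two descriptions, so we need $4^4P_1(-3)=A_0|_{n=2}$. Both sides equal $5760$.
\end{itemize}
The last two checks concern functions $\F$ which are not among those used to fix the operator in section 5. The one
loop corrections for $p=2$ and $p=4$ were first computed in \cite{bg} by a different method. We have not compared our
values with theirs.

We now return to the D5-brane. At fixed charge, $L^2=r_H^2\sinh\beta\cosh\beta=g_sN\alpha'$ is fixed, where $N$ is the
number of branes. Near extremality, the energy above the BPS mass is $E=2\omega r_H^2$, and $S_0=E/T_H$ with
$T_H=1/2\pi L$. The classical value of $C_Q^{-1}$ vanishes, so the stability is decided by the corrections. Taking
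$h\to\infty$ in (\ref{D5}), with $g_H=g_s/\cosh\beta$ fixed, we obtain
\begin{equation}\label{D5ne}
\frac{\delta S}{S_0}=\frac{105\,\alpha'^3}{1024\,\rho^6}\sum_{(m,l)\ne(0,0)}
\frac{(m+l\chi)^6}{\left[(m+l\chi)^2+l^2/g_H^2\right]^{9/2}} .
\end{equation}
We set $\chi=0$ and use the Poisson formula
\begin{equation}
\sum_{l\in\mathbb Z}(a^2+l^2)^{-9/2}=\frac{2}{105\,a^8}\Big[48+2\sum_{j\ge1}(2\pi ja)^4K_4(2\pi ja)\Big],
\end{equation}
with $a=|m|g_H$. We also use $\rho^2=r_HL$, $g_H=g_sr_H/L$ and $\omega=V_5/(64\pi^5g_s^2\alpha'^4)$, where $V_5$ is the
volume of the brane. The result is
\begin{equation}\label{lst}
S=\frac{E}{T_H}+\frac{\pi}{64}NV_5T_H^5\Big[4\pi^2+\sum_{j\ge1}\sigma_{-2}(j)\,z_j^4K_4(z_j)\Big],
\qquad z_j=2\pi j\,g_H .
\end{equation}
At fixed charge, $z_j^2$ is proportional to $E$. Since $d(z^aK_a)/d(z^2)=-\frac12z^{a-1}K_{a-1}$, we find
\begin{equation}\label{Cneg}
\frac1{C_Q}=-\frac{\pi NV_5T_H^7}{256\,E^2}\sum_{j\ge1}\sigma_{-2}(j)\,z_j^6K_2(z_j)<0 .
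\end{equation}
Thus, the eight-derivative correction makes the D5-brane unstable for every value of $g_H$. This includes
$g_H\sim1$, where neither the D5-brane nor the NS5-brane description is weakly coupled. For $g_H\gg1$, the terms in
(\ref{Cneg}) are the D-instantons of the NS5-brane frame. They are then exponentially small, and the one loop effect of
\cite{ks}, which lies outside our approximation, takes over. That effect also gives a negative specific heat.

\section{Quantum Corrected Action}
We now derive (\ref{main}). We use the following three published results.
\begin{enumerate}
\item[(a)] To first order, $\delta S$ at fixed $M$ and $Q$ equals $-\delta I$, where $\delta I$ is the correction to the
Euclidean action evaluated on the uncorrected solution \cite{rs}. Terms which vanish on shell and covariant total
derivatives do not contribute.
\item[(b)] For $4\le d\le7$, supersymmetry allows one eight-derivative invariant. Its Lagrangian is linear in $\gamma$
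and in finitely many covariant derivatives of $\gamma$. The function $\gamma$ obeys linear differential constraints.
They determine its derivatives of order $i$ in terms of lower ones, except for a component in one irreducible
representation $V_i$ of the R-symmetry group $\K$ (table~\ref{groups}). Continuous U-duality preserves the constraints,
and it preserves the on-shell Lagrangian when it acts on both the fields and $\gamma$. For $d\ge8$ there are two
invariants, determined in the same way by $\gamma_-$ and $\gamma_+$ \cite{bv,wy,min}.
\item[(c)] On backgrounds with a Ricci-flat lift, the tree level type IIA action is given by the loops of eleven
dimensional supergravity which wind around the M-theory circle \cite{ggv,hilw1}. For $d\ge8$, the exact $\gamma_-$ is
the sum over all windings in $T^{11-d}$. For $d=9,10$, $\gamma_+$ comes from the local term
$\frac{\pi^2}{24}\ell_p^6W_+$ in eleven dimensions. For $d=8$, $\gamma_+$ is the sum over windings of type IIB
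supergravity on $T^2$ \cite{ggv,kp}.
\end{enumerate}

\subsection*{Winding loops}
We first recall the computation of \cite{hilw1}, in a form which covers both $D=11$ and the type IIB theory in $D=10$.
On a Ricci-flat background, all the fields and ghosts have the kinetic operator
$\Delta=-\nabla^2-\frac14R_{abcd}L^{ab}L^{cd}$, where $L^{ab}$ are the Lorentz generators. We write $\mathrm{str}$ for
the trace over their Lorentz representations, weighted as in the one loop determinant. In the type IIB theory we need
only the parity even part, as a reflection of the sphere is a symmetry of our background. In this part the self-dual
four-form counts as half of an ordinary four-form.

For an antisymmetric matrix $F$ with skew eigenvalues $x_i$, let $e_j$ be the elementary symmetric polynomials in the
$x_i^2$. We define
\begin{equation}
Y=e_1^2-4e_2,\qquad \Pi_\pm=Y^2\pm64e_4 .
\end{equation}
Then we have
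\begin{equation}\label{char}
\mathrm{str}\,e^{\frac12F_{ab}L^{ab}}=2^{-8}\,\Pi(F)+O(F^{10}),
\end{equation}
with $\Pi=\Pi_-$ for $D=11$ and $\Pi=\Pi_+$ for type IIB. To see this, note that an $O(D)$ invariant polynomial of degree
at most eight is determined by matrices with four nonzero skew eigenvalues. On these matrices, the supertrace is the
character of the physical states. For $D=11$ the states are $\mathbf{44}+\mathbf{84}-\mathbf{128}$. Their character is
$\prod2\sin\frac14(x_1\pm x_2\pm x_3\pm x_4)$, and the product of the eight linear forms is $\Pi_-$. For type IIB the states
are $(\mathbf 8_v-\mathbf 8_s)^{\otimes2}$. Their character starts with $2^{-8}(Y\pm8x_1x_2x_3x_4)^2$, whose even part is
$2^{-8}\Pi_+$. A commutator lowers the number of generators by one. So (\ref{char}) implies that the supertrace of any
product of fewer than eight generators vanishes \cite{ft}, and that eight generators commute inside it.

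A winding loop closes after a unit flow along a Killing vector $w$. Its contribution is
\begin{equation}
I_w=-\frac12\int_0^\infty\frac{ds}s\,\mathrm{Str}\,
\exp\left(-s\Delta+\nabla_w+\tfrac12\nabla_aw_b\,L^{ab}\right),
\end{equation}
where $\mathrm{Str}$ includes the integral over spacetime. We expand the exponent around a point, in normal coordinates
and radial gauge. The terms $\frac12\nabla_aw_bL^{ab}$ and $\frac s4R_{abcd}L^{ab}L^{cd}$, evaluated at that point, have
as many generators as derivatives of the background. All other corrections to $s\partial^2+w\cdot\partial$ have fewer
generators than derivatives, so they drop out at eight derivatives. We represent the curvature term by a formal Gaussian
average with $\langle\xi_{ab}\xi_{cd}\rangle=R_{abcd}$. This gives
\begin{equation}\label{Iw}
I_w=-\frac1{2^9}\int d^Dx\sqrt g\int_0^\infty\frac{ds}s\,\frac{e^{-|w|^2/4s}}{(4\pi s)^{D/2}}\,
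\Big\langle\Pi\big(\nabla w+\sqrt{2s}\,\xi\big)\Big\rangle .
\end{equation}

Now we apply this to (\ref{string}) times a flat torus. A general winding vector is $w=a\,k+b\,\partial_y$, where
$\partial_y$ is a unit vector along the torus. So $|w|^2=a^2H+b^2$ and $\nabla w=a\nabla k$. We expand
\begin{equation}\label{Adef}
\big\langle\Pi_\pm(\nabla k+\xi)\big\rangle=\sum_{j=0}^4\A_j^\pm ,
\end{equation}
where $\A_j^\pm$ has degree $2j$ in $\nabla k$. In particular, $\A_0^\pm=32W_\pm$. In (\ref{Iw}) the term $\A_j$ is
multiplied by $(2s)^4(a^2/2s)^j$. Acting on $e^{-|w|^2/4s}$, the factor $a^2/2s$ is the same as $-2\partial_H$. After
integrating over the compact directions, we thus obtain
\begin{equation}\label{op}
-\delta I=\frac1{16\pi G_d}\int d^dx\,\sqrt{g_{d+1}}\;\frac1{32}\sum_{j=0}^4\A_j^\pm\,(-2\partial_H)^j\,\F_\pm(H),
\end{equation}
where $\F_\pm$ is here the contribution of this winding vector,
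\begin{equation}\label{Fw}
\F_w(H)=16\pi G_D\int_0^\infty\frac{ds}s\,\frac{s^4e^{-|w|^2/4s}}{(4\pi s)^{D/2}}\;\propto\;(a^2H+b^2)^{4-D/2}.
\end{equation}
The $j=0$ term shows that $\F_w$ is the $R^4$ coefficient in the sense of (\ref{F}). As a check on the normalization,
the multiples of a single circle of radius $R$ in $D=11$ sum to $\zeta(3)\ell_p^9/8R^3=\zeta(3)\alpha'^3/8$.

Equation (\ref{op}) is linear in $\F_\pm$, and the operator in it does not depend on $a$ or $b$. For $d=9,10$, input (c)
therefore gives (\ref{op}) for the exact $\F_-$. It also holds for $\F_+$, which is then a constant. For $d=8$, the same
argument applies to $\F_-$. The function $\gamma_+$ is invariant under the $SL(3,\mathbb R)$ factor of the duality group.
We use this factor to turn the charge into type IIB momentum, and then (\ref{op}) follows from the type IIB winding sum.
Both sums diverge logarithmically in $d=8$, but their differences between two values of the asymptotic moduli are
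finite. This is the qualification made in section 2.

\subsection*{The exact coefficient}
For $4\le d\le7$ the exact $\gamma$ is not a sum over geometric windings, and we need a further argument. The background
involves only the metric of the theory in $d+1$ dimensions. So it is invariant under the R-symmetry $\M\subset\K$ of that
theory, and $\M$ fixes each point of the geodesic $\varphi(H)$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
$d$&$\K$&$\M$&$V_i$\\ \hline
7&$SO(5)$&$SO(3)\times SO(2)$&symmetric traceless, rank $2i$\\
6&$SO(5)\times SO(5)$&$SO(5)$&symmetric traceless, rank $i$ in each factor\\
5&$USp(8)$&$USp(4)\times USp(4)$&$[0,0,0,i]$\\
4&$SU(8)$&$USp(8)$&$[0,0,0,i,0,0,0]$
\end{tabular}
\caption{The R-symmetry, its subgroup preserved by the brane, and the unconstrained derivatives of $\gamma$.}
\label{groups}
\end{table}

In every row of table~\ref{groups}, $\K/\M$ is a compact symmetric space. An irreducible representation of $\K$ therefore
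contains at most one $\M$-invariant vector, up to scale \cite{hel}. Fix a point $\varphi(H_0)$, and let $J_q$ be the space
of Taylor expansions to order $q$, at this point, of solutions of the constraints. By (b), $J_q$ is contained in
$V_0\oplus\cdots\oplus V_q$ as a representation of $\K$. So its $\M$-invariant subspace obeys
\begin{equation}\label{dim}
\dim J_q^{\M}\le q+1 .
\end{equation}
Restriction to the geodesic defines the linear map
\begin{equation}
\pi:J_q\to\mathbb R^{q+1},\qquad \gamma\mapsto\left(\F,\partial_H\F,\dots,\partial_H^q\F\right)\big|_{H_0}.
\end{equation}
Averaging $\gamma$ over $\M$ does not change this restriction, so $\pi(J_q)=\pi(J_q^\M)$.

The map $\pi$ is onto. Indeed, any circle $w=a\,k+b\,\partial_y$ can be chosen as the M-theory circle, and real $a$ and $b$
are reached by continuous duality. The tree level coefficient for each such choice solves the constraints. By (\ref{Fw}),
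these solutions restrict to multiples of
\begin{equation}\label{test}
\F^{(\kappa)}=(1+\kappa H)^{-3/2},\qquad \kappa\ge0 .
\end{equation}
The $j$-th derivative of this function at $H_0$ is a nonzero constant times
$\F^{(\kappa)}\,[\kappa/(1+\kappa H_0)]^j$. So $q+1$ distinct values of $\kappa$ give independent vectors, by the
Vandermonde determinant. Together with (\ref{dim}), this shows that $\pi$ is an isomorphism on $J_q^\M$.

At each point of the black hole, the eight-derivative Lagrangian is a linear function on $J_q$, for some fixed $q$. This
function is $\M$-invariant, because the background is. It therefore depends only on the average of $\gamma$ over $\M$,
and hence only on $\pi(\gamma)$. So for every solution $\gamma$ of the constraints we have
\begin{equation}\label{gen}
-\delta I=\int d^dx\,\sum_{j=0}^qc_j(r)\,\partial_H^j\F(H),
\end{equation}
with coefficients $c_j$ which do not depend on $\gamma$. These are built from eight derivatives of the background, so they
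are smooth at the horizon and integrable at infinity.

On the solution, $H$ stays in the compact interval $[1,\cosh^2\beta]$. So (\ref{gen}) and (\ref{op}) are both continuous
linear functionals of $\F$ and finitely many of its derivatives on this interval. By (c), they agree on all the functions
(\ref{test}). Differentiating at $\kappa=0$, we see that they agree on all powers of $H$. Polynomials approximate any
smooth function together with these derivatives, so the two functionals are equal. Thus, (\ref{op}) holds for the exact
$\gamma$, including all of its instantons. Only the integrated actions have been compared, so this conclusion does not
depend on a choice of total derivative terms.

\subsection*{Evaluation on the black brane}
It remains to compute (\ref{Adef}). In an orthonormal frame, the curvature of (\ref{string}) is diagonal on two-planes. Let
$0$ and $1$ label the Euclidean time and the radius, and let $i,j$ label the $n+1$ directions of the sphere. In units of
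$u=r_H^n/r^{n+2}$, the sectional curvatures are
\begin{equation}
v\equiv v_{01}=\frac{n(n+1)}2,\qquad v_{0i}=v_{1i}=-\frac n2,\qquad v_{ij}=1 .
\end{equation}
We regard each plane $e$ as an edge of the complete graph on the $d$ directions. The $\xi_e$ are then independent, with
variances $uv_e$. The only component of $\nabla k$ lies in the plane $01$. Calling it $\mu$, we have
\begin{equation}\label{mu}
\mu^2=-\tfrac14\sinh^2\beta\,f'^2=-\frac{n^2}4\,u\,(H-1).
\end{equation}
So we can write $\A_j^\pm=A_j^\pm u^{4-j}\mu^{2j}$, with numerical coefficients $A_j^\pm$.

The polynomial $e_j$ is the sum of the squared Pfaffians of the $2j\times2j$ principal submatrices. This gives
\begin{equation}
Y=\sum_eF_e^4+2\sum_{\{e,e'\}}\epsilon_{ee'}F_e^2F_{e'}^2+8\sum_{\text{4-cycles}}\pm F_{e_1}F_{e_2}F_{e_3}F_{e_4},
\end{equation}
where $\epsilon_{ee'}=1$ if the two edges meet and $\epsilon_{ee'}=-1$ otherwise. By Ricci flatness, the curvatures of the
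edges meeting $e$ sum to $-2v_e$, and those of the edges disjoint from $e$ sum to $v_e$. Hence
$\sum_ev_e\,\partial^2Y/\partial F_e^2=0$, and there are no Wick contractions inside a single factor of $Y$. In
$\langle Y^2\rangle$, a monomial $c\,\mu^j\prod\xi_e^{k_e}$ of $Y$ therefore contributes
$c^2\mu^{2j}\prod k_e!\,(uv_e)^{k_e}$, and different monomials do not mix. Similarly, $\langle e_4\rangle$ is the sum of
$\prod\langle F_e^2\rangle$ over all sets of four disjoint edges. Collecting the powers of $\mu$, we find
\begin{equation}\label{Agraph}
\begin{gathered}
A_4^\pm=1,\qquad A_3^\pm=16v,\qquad A_2^\pm=64v^2+8S_2,\\
A_1^\pm=64v^3+32vS_2+64C_3\pm64M_3,\qquad A_0^\pm=16S_4+8S_2^2+64C_4\pm64M_4 .
\end{gathered}
\end{equation}
Here $S_j=\sum_ev_e^j$. The quantities $C_4$ and $M_4$ are the sums of $\prod v_e$ over all 4-cycles and over all sets of four
disjoint edges. The quantities $C_3$ and $M_3$ are the coefficients of $v_{01}$ in these two sums. Counting the edges gives
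\begin{equation}
\begin{aligned}
S_2&=\frac{n(n+1)^2(n+2)}4,\qquad S_4=v^4+\frac{n^4(n+1)}8+\frac{n(n+1)}2,\\
C_3&=\frac{n^3(n+1)}4,\qquad C_4=vC_3+\frac{n^5(n+1)}{32}+\frac{n^3(n^2-1)}4+3\binom{n+1}4,\\
M_3&=\frac{N_6}{48},\qquad
M_4=N_6\left[\frac v{48}+\frac{n^2}{32}-\frac{n(n-5)}{48}+\frac{(n-5)(n-6)}{384}\right]=\frac{(n+2)(3n+5)N_6}{128}.
\end{aligned}
\end{equation}
In $C_4$ and $M_4$, the four terms come from the configurations which contain the edge $01$, both vertices $0$ and $1$ but
not this edge, one of these vertices, and neither of them. Substituting in (\ref{Agraph}), we obtain (\ref{A}).

Finally, $(H-1)^j\partial_H^j=x^j\partial_x^j$. So, by (\ref{mu}), the sum in (\ref{op}) equals
$u^4P_n^\pm(x\partial_x)\F_\pm$. The measure is $\sqrt{g_{d+1}}=r^{n+1}$, and
$r^{n+1}u^4\,|dr|=r_H^{n-6}x^{\nu-1}dx/n$. The integral over Euclidean time gives $1/T$. Using (a) and
$TS_0=n\omega r_H^n$, we arrive at (\ref{main}).

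\section{Conclusion}
In this paper, we have obtained the eight-derivative correction to the entropy of black D$p$-branes, for every charge to
mass ratio and as an exact function of the moduli. The perturbative and non-perturbative corrections of this order follow
from the same differential operator, which acts on the known $R^4$ coefficient. The derivation rests on the results
(a)--(c) and has the usual standard of rigor of effective field theory. We used it to find the leading instanton terms for
D1- and D5-branes, and the shift of the maximal temperature for $p\le4$. The D5-brane is classically marginal near
extremality, and for vanishing axion we found that the correction makes it unstable at every coupling.

Our result applies when the correction is small, so it does not decide the stability of branes of Planck size. It also
does not fix the coefficient of the logarithmic correction, or the terms with more than eight derivatives. It would be
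interesting to extend it to black holes with several charges, such as the D1-D5 system. These preserve a smaller
R-symmetry, so the bound (\ref{dim}) no longer holds, and more input would be needed. It would also be interesting to treat
the $D^4R^4$ term, whose coefficient is known exactly as well.

\end{document}
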